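# OFF-SHELL SUPERSPACE DUALITY WITH EIGHT SUPERCHARGES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We solve the duality-covariant superspace constraints of the heterotic string off shell in six dimensions. The geometry is encoded in one null vector on a doubled harmonic superspace, subject to one scalar condition. That condition is solved to all orders by unconstrained analytic superfields with a right-handed index. We give an action with manifest duality and local supersymmetry, and its field equations in closed form.

## 1. INTRODUCTION

Siegel [1] described heterotic string backgrounds by a superspace geometry on which spacetime duality acts linearly, the origin of what is now called double field theory [2]. His constraints apply in D=3,4,6,10. He solved them off shell in D=3 and 4, but not in D=6. He later obtained the heterotic superfields with eight supercharges as products of two Yang-Mills multiplets [3]. That analysis was linearized, and he proposed completing it with duality-covariant derivatives.

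Later work has treated ten-dimensional superspace [4], where the constraints put the theory on shell, and the off-shell three-dimensional type II theory [5], which has four supercharges. Off-shell D=6 supergravity is known in components [6], in harmonic superspace [7], and in other superspaces [8], but without manifest duality. To our knowledge no nonlinear formulation with eight supercharges has been both off shell and manifestly dual. We construct one, for supergravity with a tensor multiplet and any number n of abelian vector multiplets. There are three results.

**(A)** Up to gauge transformations, the solutions of the D=6 constraints of [1] correspond one-to-one to nondegenerate analytic null vectors $\mathcal V^M$ whose "period" $f$, a scalar superfield, vanishes. This needs no expansion in the fields.

**(B)** About any solution, and to all orders in perturbation theory, $f=0$ is solved by 6+n unconstrained analytic superfields $V^{++}_{\tilde{\mathcal A}}$.

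**(C)** With a hypermultiplet $\Phi^r$ as dilaton, the action $\int\epsilon_{rs}\Phi^r\mathcal V^M\partial_M\Phi^s$ is gauge and duality invariant. Its SU(2)-singlet sector is the bosonic action of [1].

Analytic superfields, bridges, and the coupling of a hypermultiplet to an analytic vielbein come from harmonic superspace [9,10] and its twistor interpretation [11]. The bracket and its reduction by null subspaces belong to the theory of Courant algebroids [12]. The new ingredients are the doubling of the harmonic coordinates, the period, and a left-right splitting of analytic vectors.

The next section fixes notation. In section 3 we reduce the constraints to conditions on the spinor part of the vielbein, and in section 4 we turn these into integrability conditions. Sections 5 and 6 prove (A) and (B). Section 7 gives the action and field equations, and section 8 the components. The last section collects the results.

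## 2. BRACKETS AND HARMONICS

Superspace has coordinates $z=(x^m,\theta^{\mu i})$, with $m=0,\dots,5$, $\mu=1,\dots,4$, $i=1,2$. A "vector" $\lambda^M$ consists of an ordinary vector, a one-form, and n further components. It acts on functions as $\lambda A=\lambda^M\partial_MA$. With the constant metric $\eta_{MN}$ of [1],

$$\langle\lambda,\mu\rangle=\lambda^M\mu_M,\qquad [\lambda,\mu]^M=\lambda^N\partial_N\mu^M-\mu^N\partial_N\lambda^M+\mu^N\partial^M\lambda_N. \tag{2.1}$$

Grading signs are implicit. On orthogonal vectors this is the bracket of [1]. It satisfies

$$\begin{gathered}[\lambda,[\mu,\nu]]=[[\lambda,\mu],\nu]+[\mu,[\lambda,\nu]],\qquad [\lambda,\mu]+[\mu,\lambda]=d\langle\lambda,\mu\rangle,\\ \lambda\langle\mu,\nu\rangle=\langle[\lambda,\mu],\nu\rangle+\langle\mu,[\lambda,\nu]\rangle,\qquad [\lambda,A\mu]=A[\lambda,\mu]+(\lambda A)\mu,\end{gathered}\tag{2.2}$$

and $[dA,\mu]=0$. For an odd vector $Q$ the first two identities give $3[Q,[Q,Q]]=\pm d\langle[Q,Q],Q\rangle$. Thus

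$$\langle[Q,Q],Q\rangle=0\quad\Rightarrow\quad[Q,[Q,Q]]=0. \tag{2.3}$$

We assign **weight** 1 to $\theta$ and $d\theta$, and $-1$ to $\partial/\partial\theta$. When perturbation theory is wanted we add a formal parameter $\varepsilon$ of weight 2. Weights add under the bracket. By gauge transformations we mean $e^{{\rm ad}\,v}$, where ${\rm ad}\,v=[v,\cdot\,]$ and $v$ has positive weight. Since $\varepsilon\lambda$ has positive weight for every $\lambda$, this includes all infinitesimal transformations. Every induction on weight terminates at each order in $\varepsilon$, because $\theta$ is nilpotent.

Harmonic superspace has an additional sphere, with coordinates $y,\bar y$ and $u^i=(1,y)$. We double these coordinates like the others, so vectors acquire components along $\partial_y$, $\bar\partial\equiv\partial_{\bar y}$, $dy$ and $d\bar y$. We allow only gauge parameters with $v\bar y=0$. These leave $d\bar y$ invariant.

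Let $\omega$ be the round two-form of unit area. We use two standard facts about the line bundles O(k) on the sphere:

1. For $k\ge-1$, every (0,1)-form with values in O(k) is $\bar\partial$ of a section. The holomorphic sections are the polynomials in $y$ of degree at most $k$.
2. Sections of O(−2) are (1,0)-forms, and no nonzero one is holomorphic. Every two-form is uniquely $c\,\omega+\bar\partial\beta$, where $c$ is its integral.

In the notation of [9], $\bar\partial$ and $\partial_y$ are $\partial^{++}$ and $\partial^{--}$. A section of O(k) has charge $k$, and a (0,1)-form with values in it has charge $k+2$. We work with complex fields. The usual harmonic conjugation [9,10] preserves all our constructions and selects the real solutions.

## 3. CONSTRAINTS

The vielbein of [1] splits the vectors into orthogonal left- and right-handed spaces $C_+$ and $C_-$, of ranks (6|16) and (6+n|0). The second-class constraints $\Pi_{\alpha i}$ span a subspace $\mathcal S\subset C_+$. By choice of the odd coordinates,

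$$\Pi_{\alpha i}=\partial_{\alpha i}+(\text{weight}\ge0).$$

The constraints of [1] say that

$$\langle\mathcal S,\mathcal S\rangle=0,\qquad[\mathcal S,\mathcal S]\subset C_+\cap\mathcal S^\perp,\qquad[\mathcal S,C_-]\subset C_-+\mathcal S, \tag{3.1}$$

and that $[\Pi_{\alpha i},\Pi_{\beta j}]$ modulo $\mathcal S$ is a $\gamma$-matrix times a basis of $(C_+\cap\mathcal S^\perp)/\mathcal S$. In D=6 they therefore imply

$$\langle\Pi_{\alpha i},\Pi_{\beta j}\rangle=0,\qquad[\Pi_{\alpha i},\Pi_{\beta j}]=\epsilon_{ij}\Pi_{\alpha\beta}\ \ {\rm mod}\ \mathcal S, \tag{3.2}$$

where the six vectors $\Pi_{\alpha\beta}=-\Pi_{\beta\alpha}$ have an invertible matrix of inner products. We call this last condition **nondegeneracy**. We now show that a nondegenerate solution of (3.2) determines $C_\pm$ uniquely and implies (3.1).

By (2.2), $\langle[\Pi_{\alpha i},\Pi_{\beta j}],\Pi_{\gamma k}\rangle$ is totally symmetric in its three index pairs. By (3.2) it is antisymmetric in $ij$. It is then antisymmetric in all of $ijk$, and vanishes. So $\Pi_{\alpha\beta}\perp\mathcal S$.

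Let $\mathcal U$ be the span of $\mathcal S$ and the $\Pi_{\alpha\beta}$. For $\mu\in\mathcal U^\perp$, (2.2) gives $[\mathcal S,\mu]\perp\mathcal S$. The quantity

$$\tau_{\alpha i,\beta\gamma}(\mu)=\langle[\Pi_{\alpha i},\mu],\Pi_{\beta\gamma}\rangle$$

is linear over functions in $\mu$. Take $Q=p^{\alpha i}\Pi_{\alpha i}$ with $p$ constant and commuting. By (2.3),

$$0=\langle\mu,[Q,[Q,Q]]\rangle=\pm\langle[Q,\mu],[Q,Q]\rangle\quad\Rightarrow\quad p^{\alpha i}p^{\beta1}p^{\gamma2}\tau_{\alpha i,\beta\gamma}=0.$$

Hence $\tau$ is totally antisymmetric in $\alpha\beta\gamma$, and has eight components. Choosing $\mu=\Pi_{\delta k}$ gives

$$\langle\Pi_{\alpha\beta},\Pi_{\gamma\delta}\rangle=G\,\epsilon_{\alpha\beta\gamma\delta}, \tag{3.3}$$

and $G$ is invertible by nondegeneracy. So $\tau$ is an isomorphism on $\mathcal S$, and its kernel is a complement to $\mathcal S$ in $\mathcal U^\perp$.

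The constraints require $C_-$ to be such a complement, and the last condition in (3.1) says that $\tau$ vanishes on it. The unique solution is $C_-=\ker\tau$ and $C_+=C_-^\perp$. The choice of bases for the rest of the vielbein is tangent-space gauge freedom.

## 4. ANALYTICITY

On harmonic superspace consider **pairs** $(L,\mathcal V)$. Here $L$ is spanned by four odd vectors $D_\alpha$ with values in O(1), and $\mathcal V$ is a vector with values in (0,1)-forms:

$$D_\alpha=u^i\partial_{\alpha i}+(\text{weight}\ge0),\qquad\mathcal V=\bar\partial+(\text{weight}\ge1).$$

We require

$$\begin{gathered}D_\alpha\bar y=0,\qquad\mathcal V\bar y=1,\qquad\langle L,L\rangle=\langle L,\mathcal V\rangle=\langle\mathcal V,\mathcal V\rangle=0,\\ [L,L]\subset L,\qquad[\mathcal V,L]\subset L.\end{gathered}\tag{4.1}$$

These conditions are gauge covariant. A gauge with $\mathcal V=\bar\partial$ is a **central frame**. We show that nondegenerate pairs in a central frame are the same as nondegenerate solutions of (3.2).

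In a central frame $\bar\partial D_\alpha=m_\alpha{}^\beta D_\beta$, with $m$ of positive weight. By fact 1, a change of basis removes $m$ weight by weight. The components of $D_\alpha$ are then holomorphic. They lie in O(1) for the superspace directions, in O(3) for $\partial_y$, and in O(−1) for $dy$. There are none along $\bar\partial$ or $d\bar y$. Therefore

$$D_\alpha=\Pi^+_\alpha+a_\alpha\partial_y,\qquad\Pi^+_\alpha=u^i\Pi_{\alpha i}(z), \tag{4.2}$$

with $a_\alpha$ cubic in $y$. The basis is unique up to GL(4) transformations depending on $z$. Put $\Pi'_\alpha=\partial_y\Pi^+_\alpha=\Pi_{\alpha2}$. From (2.1),

$$[D_\alpha,D_\beta]=[\Pi^+_\alpha,\Pi^+_\beta]_z+a_\alpha\Pi'_\beta+a_\beta\Pi'_\alpha+(\cdots)\,\partial_y+\langle\Pi'_\alpha,\Pi^+_\beta\rangle\,dy, \tag{4.3}$$

where $[\ ,\ ]_z$ is the superspace bracket at fixed $y$. The $dy$ term must vanish. Together with $\langle\Pi^+_\alpha,\Pi^+_\beta\rangle=0$ for all $y$, this is the first equation of (3.2). The superspace terms give $u^iu^j[\Pi_{\alpha i},\Pi_{\beta j}]\in\mathcal S$, which is the second.

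Conversely, start from a nondegenerate solution of (3.2). For $Q=p^\alpha\Pi_\alpha^+$ write

$$[Q,Q]_z=C^\gamma(p)\Pi^+_\gamma+N^\gamma(p)\Pi'_\gamma.$$

Equation (2.3), taken modulo $\mathcal S$, gives $p^\alpha N^\gamma\Pi_{\alpha\gamma}=0$. So $N^\gamma$ is $p^\gamma$ times a linear function of $p$. Hence exactly one choice of $a_\alpha$ cancels the $\Pi'$ terms in (4.3).

With this choice, $\hat Q=p^\alpha D_\alpha$ satisfies $[\hat Q,\hat Q]=\rho(p)\,\partial_y$ modulo $L$, for some $\rho$. This is orthogonal to $\hat Q$, so (2.3) applies again. Modulo $L$ and $\partial_y$ it gives $\rho(p)\,p^\alpha\Pi'_\alpha=0$. Thus $\rho=0$, and (4.1) holds.

Finally we compare gauge groups. A parameter preserves the central frame if $[v,\bar\partial]=0$. Subtracting a gradient, which acts trivially, we can arrange $\langle v,\bar\partial\rangle=0$ by fact 1. Then $v$ is holomorphic:

$$v=\lambda(z)+\xi(z,y)\,\partial_y,\qquad\xi\ \text{quadratic in }y.$$

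The first term is the gauge transformation $\lambda^M$ of [1]. The second, after restoring the form (4.2), gives $\delta\Pi^+=\xi\Pi'-\frac12(\partial_y\xi)\Pi^+$. This is the local SU(2) rotation of the index $i$. With the GL(4), these are exactly the transformations of $\Pi_{\alpha i}$ allowed in [1].

## 5. PREPOTENTIALS

We can trivialize $L$ instead of $\mathcal V$. Let $L_0$ be spanned by $\partial^+_\alpha=u^i\partial_{\alpha i}$. The coordinates annihilated by $L_0$ are those of analytic superspace,

$$(x^m,\ \theta^{+\mu}=\theta^{\mu2}-y\theta^{\mu1},\ y,\ \bar y).$$

The remaining four, $\theta^-$, parametrize the leaves of $L_0$. The Poincaré lemma in $\theta^-$ is algebraic, preserves weight, and holds globally on the sphere.

Every $L$ can be gauged to $L_0$. Suppose $D_\alpha=\partial^+_\alpha+t_\alpha+\cdots$, where $t$ is the term of lowest weight not yet removed, taken modulo $L_0$. For constant even combinations $s,s'$ of the $\partial^+_\alpha$, the conditions (4.1) and the gauge transformations become, at this weight,

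$$\langle t(s),s'\rangle=-\langle t(s'),s\rangle,\qquad s\,t(s')-s'\,t(s)+d\langle t(s),s'\rangle\in L_0,$$

$$\delta t(s)=-s\,v+d\langle v,s\rangle.$$

Pairing the second equation with $L_0$ shows that $\langle t(s),s'\rangle$ is a closed two-form on the leaves. A one-form $v$ removes it. Then $t$ is a closed one-form with values in $L_0^\perp/L_0$, and some $v\in L_0^\perp$ removes it. Induction on weight gives $L=L_0$.

The same lemma identifies the residual parameters. If $v$ preserves $L_0$, then $\langle v,s\rangle$ is a closed one-form on the leaves. Up to a gradient, $v$ therefore lies in $L_0^\perp$ and is independent of $\theta^-$ modulo $L_0$. Such vectors, modulo $L_0$, are the vectors of analytic superspace. We call them **analytic**.

By (4.1), $\mathcal V$ is analytic in this gauge. Its part along $L_0$ is pure gauge, by fact 1, since $L_0$ is four copies of O(−1). So gauge classes of pairs are gauge classes of **prepotentials**

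$$\mathcal V=\bar\partial+h-\tfrac12\langle h,h\rangle\,d\bar y,\qquad\delta\mathcal V=[\lambda,\mathcal V]. \tag{5.1}$$

Here $\lambda$ is analytic, and $h$ is any analytic vector of positive weight with no $\bar\partial$ or $d\bar y$ component. The last term solves $\langle\mathcal V,\mathcal V\rangle=0$. The components of $h$ along $\partial_m,\partial_{+\mu},\partial_y$ are the analytic vielbeins of conformal supergravity [7,9]. The others belong to the two-form and the vector multiplets.

It remains to decide which prepotentials have a central frame. Let $\varpi$ be the contraction of $\omega$ with $\bar\partial$, a multiple of $dy$. Then there is a non-analytic "bridge" $v$ such that

$$\mathcal V=e^{{\rm ad}\,v}\big(\bar\partial+f(z)\,\varpi\big). \tag{5.2}$$

To see this, let $r$ be the term of lowest weight not yet accounted for. It has no $\bar\partial$ component. It has no $d\bar y$ component either, because $\mathcal V$ is null. Its other components are (0,1)-forms with values in O(0), in O(2) for $\partial_y$, and in O(−2) for $dy$. By facts 1 and 2,

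$$r=-\bar\partial v_r+f_r\varpi=[v_r,\bar\partial]+f_r\varpi,\qquad f_r=\int d\bar y\wedge dy\ \langle r,\partial_y\rangle. \tag{5.3}$$

Apply $e^{-{\rm ad}\,v_r}$ and continue. Choosing each $v_r$ orthogonal on the sphere to the holomorphic sections makes $f$ a definite functional of $h$, local in $x$. We call it the **period**.

A central frame exists if and only if $f=0$. One direction is (5.2). For the other, suppose $\bar\partial+f\varpi=e^{{\rm ad}\,v}\bar\partial$, and let $v_0$ be the part of $v$ of lowest weight. The $dy$ component of $[v_0,\bar\partial]$ is an exact two-form on the sphere. Integrating shows that $f$ vanishes through that weight, so $[v_0,\bar\partial]=0$. We can then replace $e^{{\rm ad}\,v}$ by $e^{{\rm ad}\,v}e^{-{\rm ad}\,v_0}$, which raises the lowest weight. By induction $f=0$.

Call a prepotential with $f=0$ nondegenerate if the resulting $\Pi_{\alpha i}$ are. Sections 3 to 5 then prove (A).

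The vielbein is easy to locate. In harmonic notation, suppose the lowest term of $h$ is $\theta^{+\alpha}\theta^{+\beta}e_{\alpha\beta}(x)$, with $e$ along the 12+n bosonic directions, plus possibly a term along $\partial/\partial\theta$ of the same weight. In the bosonic directions $v=-\theta^{+\alpha}\theta^{-\beta}e_{\alpha\beta}+\cdots$, so

$$\Pi_{\alpha i}=\partial_{\alpha i}\pm\theta^\beta_ie_{\alpha\beta}+\cdots,\qquad\Pi_{\alpha\beta}\big|_{\theta=0}\propto e_{\alpha\beta}\ \ {\rm mod}\ \mathcal S. \tag{5.4}$$

The **flat background** is $h=\theta^{+\alpha}\theta^{+\beta}\bar e_{\alpha\beta}$, with constant $\bar e$ whose inner products are $\epsilon_{\alpha\beta\gamma\delta}$. Since nothing depends on $x$, the recursion stops at second order in $\bar e$. So $f$ is an SL(4)×SU(2) invariant quartic in $\theta$. There is no such invariant, and $f=0$.

## 6. LEFT AND RIGHT

Fix any solution, in its central frame. Let $\mathcal E$ be the bundle of vectors orthogonal to $L$, $\bar\partial$ and $d\bar y$, taken modulo $L$. It has rank (14+n|8). By section 5, $L$ has a local anticommuting basis $D_\alpha$. The operators $\nabla_\alpha=[D_\alpha,\cdot\,]$ then anticommute on $\mathcal E$, and the analytic vectors are those they annihilate.

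For the sixteen subsets $I$ of $\{1,2,3,4\}$ define

$$Y=\partial_y,\qquad Y_I=\nabla_IY,$$

where $\nabla_I$ is the ordered product. Up to signs and an invertible change of basis, (4.2) and (3.2) give

$$Y_\alpha=\Pi'_\alpha\ \ {\rm mod}\ \partial_y,\qquad Y_{\alpha\beta}=\Pi_{\alpha\beta}\ \ {\rm mod}\ (\mathcal S,\partial_y).$$

The second has no $dy$ component because $\langle Y_{\alpha\beta},Y\rangle=\pm\langle Y_\alpha,Y_\beta\rangle=0$. Section 3 now shows that $\langle Y_\alpha,Y_{\beta\gamma}\rangle=0$, and that $\langle Y_{\alpha\beta},Y_{\gamma\delta}\rangle$ is an invertible multiple $G'$ of $\epsilon_{\alpha\beta\gamma\delta}$. Moving $\nabla$'s from one factor to the other with (2.2),

$$\langle Y_I,Y_J\rangle=\begin{cases}0,&|I|+|J|<4,\\ \pm G'\epsilon_{IJ},&|I|+|J|=4.\end{cases} \tag{6.1}$$

This 16×16 matrix is block triangular about its antidiagonal, and hence invertible. The $Y_I$ therefore span a nondegenerate subbundle $\mathcal E_+$ of rank (8|8), and

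$$\mathcal E=\mathcal E_+\oplus\mathcal E_-,\qquad\mathcal E_-=\mathcal E_+^\perp.$$

Both summands are preserved by $\nabla_\alpha$ and by $\bar\partial$, because $\mathcal E_+$ is the smallest $\nabla$-invariant subbundle containing $\partial_y$. The bundle $\mathcal E_-$ has rank (6+n|0). Taking superspace components identifies it with $\mathcal U^\perp/\mathcal S\cong C_-$. It thus carries the right-handed index $\tilde{\mathcal A}$ of [1], and we write $e_{\tilde{\mathcal A}}$ for an analytic basis.

For analytic $\lambda$ define $P(\lambda)=\langle\lambda,Y\rangle\,dy$. Then

$$\nabla_I\langle\lambda,Y\rangle=\langle\lambda,Y_I\rangle. \tag{6.2}$$

So $P(\lambda)=0$ exactly when $\lambda\in\mathcal E_-$. Conversely, given any superfield $A$, the equations $\langle\lambda,Y_I\rangle=\nabla_IA$ have a unique solution in $\mathcal E_+$ by (6.1). Differentiating them gives $\langle\nabla_\alpha\lambda,Y_I\rangle=0$, so this solution is analytic.

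Thus $P$ is an isomorphism from analytic left-handed vectors to arbitrary (1,0)-forms on the sphere with superfield coefficients. Its inverse is a differential operator. (A similar packaging of analytic vielbeins into one general superfield is known in ordinary N=2 supergravity [9,13].)

Now deform the solution by terms of order $\varepsilon$. By section 5 we may keep $L$ fixed. The deformed $\mathcal V$ again has the form (5.1), where $h$ is now an analytic (0,1)-form with values in $\mathcal E$. Then $P(h)$ is a two-form on the sphere, and

$$f=\int P(h)+O(h^2),\qquad\delta P(h)=-\bar\partial P(\lambda)+O(h)\quad(\lambda\in\mathcal E).$$

By fact 2, at each order a unique $\lambda\in\mathcal E_+$ makes $P(h)$ a multiple of $\omega$ with a coefficient constant on the sphere. In this gauge

$$h=V^{\tilde{\mathcal A}}e_{\tilde{\mathcal A}}+P^{-1}\big(\chi(z)\,\omega\big),\qquad f=\chi+O(h^2). \tag{6.3}$$

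The equation $f=0$ is solved uniquely by iterating $\chi\to\chi-f$, which gains one order at each step. It gives $\chi=\chi[V]=O(V^2)$ and puts no condition on $V$. Every $V$ therefore gives a solution, and every deformation is gauge equivalent to one of these. This proves (B).

The residual parameters are an analytic $\lambda\in\mathcal E_-$ and an analytic $k\,d\bar y$, each accompanied by the transformation that restores (6.3). They give $\delta V=-\bar\partial\lambda+(dk)_-+O(V)$, where the subscript denotes projection on $\mathcal E_-$.

In the flat background the $e_{\tilde{\mathcal A}}$ can be taken to be the constant vectors orthogonal to $\bar e_{\alpha\beta}$, since these commute with the bridge. In harmonic notation,

$$\delta V^{++}_{\tilde{\mathcal A}}=-D^{++}\lambda_{\tilde{\mathcal A}}+\partial_{\tilde{\mathcal A}}k^{++}+O(V). \tag{6.4}$$

This is the product of a left-handed super Yang-Mills multiplet with a right-handed Yang-Mills field, as the general argument of [3] predicts.

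The first nonlinear term is also familiar. With $V=V^{\tilde{\mathcal A}}e_{\tilde{\mathcal A}}$ and $\bar\partial v=-V$, the second order of (5.2) gives

$$\chi=\tfrac12\int d\bar y\wedge dy\,\langle[v,V],\partial_y\rangle+\cdots=\tfrac12\int d\bar y\wedge dy\,\langle\partial_yv,V\rangle+\cdots. \tag{6.5}$$

In the flat background this is a multiple of $\int du\,V^{++\tilde{\mathcal A}}V^{--}_{\tilde{\mathcal A}}$, Zupnik's lagrangian for 6+n vector multiplets [10].

## 7. ACTION AND FIELD EQUATIONS

The dilaton is a doublet $\Phi^r$ ($r=1,2$) of unconstrained analytic sections of O(1). It transforms as a half-density:

$$\delta\Phi^r=\lambda^M\partial_M\Phi^r+\tfrac12(\partial_M\lambda^M)\Phi^r.$$

The action is

$$S=\int d^6x\,dy\,d\bar y\,d^4\theta^+\ \epsilon_{rs}\Phi^r\,\mathcal V^M\partial_M\Phi^s,\qquad f[\mathcal V]=0. \tag{7.1}$$

It is defined globally on the sphere. Under $y\to1/y$ the measure $dy\,d^4\theta^+$ acquires a factor $-y^2$, and $\Phi^r\Phi^s$ a factor $y^{-2}$. (The sign is absorbed in the transition function of $\Phi$.)

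Under a gauge transformation the operator $\mathcal V^M\partial_M$ changes by its commutator with $\lambda^M\partial_M$. The term where it acts on $\partial_M\lambda^M$ drops out because $\epsilon_{rs}\Phi^r\Phi^s=0$. The lagrangian $\mathcal L$ therefore changes by $\partial_M(\lambda^M\mathcal L)$. So $S$ is invariant under the whole gauge group, including all eight local supersymmetries, and no field equation is used.

Duality is manifest. If the fields are independent of d of the $x$'s, O(d,d+n) acts linearly on the index $M$ of $\mathcal V$ and leaves $\Phi$ alone. It preserves $\eta_{MN}$ and $\partial_M$, and commutes with the operations on the sphere in (5.3). Both $f$ and $S$ are invariant.

The action depends on $\mathcal V$ only through its ordinary vector part, and in that sense it is the conformal hypermultiplet action of [9]. The two-form and the vector multiplets enter through $f=0$.

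To vary the action, apply section 6 about the configuration in question. Since $\chi=O(V^2)$, the allowed first variations are $\delta\mathcal V=V^{\tilde{\mathcal A}}e_{\tilde{\mathcal A}}$ with $V$ arbitrary, plus gauge transformations. The complete nonlinear field equations are therefore

$$\mathcal V^M\partial_M\Phi^r+\tfrac12(\partial_M\mathcal V^M)\Phi^r=0,\qquad R_{\tilde{\mathcal A}}\equiv\epsilon_{rs}\Phi^r\,e_{\tilde{\mathcal A}}\Phi^s=0. \tag{7.2}$$

The second says that the gradient of $\Phi^1/\Phi^2$ is purely left-handed. It is the analog of the equation for the phase of the chiral dilaton in D=4 [3].

When the first equation holds, invariance under $\lambda\in\mathcal E_-$ implies that $R_{\tilde{\mathcal A}}$ is holomorphic on the sphere in the central frame. It takes values in $C_-\otimes$O(2), so $R_{\tilde{\mathcal A}}=u^iu^jR_{(ij)\tilde{\mathcal A}}(z)$. This is the form of the D=6 field equation anticipated in section 8 of [1].

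## 8. COMPONENTS

We now expand about the flat background, in harmonic notation. The parameter $\lambda_{\tilde{\mathcal A}}$ in (6.4) gives, order by order, the usual Wess-Zumino gauge [10]:

$$V^{++}_{\tilde{\mathcal A}}=\theta^{+\alpha}\theta^{+\beta}w_{\alpha\beta\tilde{\mathcal A}}+(\theta^+)^3_\alpha\,\psi^{\alpha i}_{\tilde{\mathcal A}}u^-_i+(\theta^+)^4X^{ij}_{\tilde{\mathcal A}}u^-_iu^-_j.$$

Each value of $\tilde{\mathcal A}$ contributes 8+8 off-shell components. The parameter $k^{++}$, modulo $D^{++}$ of an analytic superfield, removes 8+8. What remains is 40+40 plus n times 8+8, the count for the dilaton Weyl multiplet [6] with n vector multiplets.

To complete (C) we restrict to singlets of the SU(2) that acts simultaneously on the indices $i$ and $r$. This truncation is consistent, being the fixed set of a compact symmetry group. An invariant analytic superfield of charge $q$ is homogeneous of degree $q$ in $\theta^+$, with coefficients independent of $u$. So only $w$ survives in $V$. Apart from its $d\bar y$ term,

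$$\mathcal V=\partial^{++}+\theta^{+\alpha}\theta^{+\beta}e_{\alpha\beta}+(\theta^+)^3_\nu T^{\nu\mu}\partial_{+\mu}+(\theta^+)^4Z\,\partial^{--}+(\text{terms along }d\theta^+,dy),$$

$$\Phi^r=u^{+r}\varphi+u^{-r}A,\qquad A=\theta^{+\alpha}\theta^{+\beta}A_{\alpha\beta}.$$

The construction respects dimensional analysis. Give $x$ dimension $-1$ and $\theta$ dimension $-\frac12$, and rescale the other components of a vector so that the flat background is invariant. Then $w,e,T,Z$ have dimensions 0, 0, 1, 2. The coefficients along $d\theta^+$ and $dy$ have dimensions $-1$ and $-2$.

All of these are local functions of $w$. So the last two vanish, $e$ is algebraic in $w$, and $T$ and $Z$ are of first and second order in derivatives. By (5.4) and (3.3),

$$\langle e_{\alpha\beta},e_{\gamma\delta}\rangle=G_0\,\epsilon_{\alpha\beta\gamma\delta},$$

and the $e_{\alpha\beta}$ span the bosonic left-handed space. Since $e=\bar e+w+O(w^2)$, the field $w$ parametrizes the metric $g$, the two-form, and the n vectors. In particular $\epsilon^{\alpha\beta\gamma\delta}e_{\alpha\beta}^me_{\gamma\delta}^n\propto G_0\,g^{mn}$.

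Let $\hat e=\theta^{+\alpha}\theta^{+\beta}e^m_{\alpha\beta}\partial_m+(\theta^+)^3_\nu T^{\nu\mu}\partial_{+\mu}$ and $\hat e'=\hat e+\frac12{\rm div}\,\hat e$. Then

$$\mathcal V\Phi^r=u^{+r}(A+\hat e\varphi)+u^{-r}\big(\hat eA+(\theta^+)^4Z\varphi\big).$$

Integrating by parts and eliminating the auxiliary field $A$,

$$S\propto\int d^6x\,d^4\theta^+\big[(\theta^+)^4Z\varphi^2-A^2-2A\,\hat e'\varphi\big]\ \to\ \int d^6x\,d^4\theta^+\big[(\hat e'\varphi)^2+(\theta^+)^4Z\varphi^2\big]. \tag{8.1}$$

Define $\Phi_0=G_0^{1/2}\varphi$, which is invariant under local GL(4). Then (8.1) is quadratic in $\Phi_0$, and its leading term is a nonzero multiple of $g^{mn}\partial_m\Phi_0\partial_n\Phi_0$. The same is true of the bosonic action of [1], which in conventional variables is

$$S_0=\int d^6x\,\Phi_0^2\big(R+4(\partial\phi)^2-\tfrac1{12}H^2-\tfrac14F^2\big),\qquad\Phi_0^2=\sqrt{-g}\,e^{-2\phi}.$$

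Hence $S=cS_0+\int\Phi_0^2W$, where $c\neq0$ and $W$ is a two-derivative function of $w$ alone. We show that $W=0$.

A gauge transformation $\lambda^M(x)$, or an infinitesimal duality, acts on $e$ and $\Phi_0$ in the standard way. It changes only components of $\mathcal V$ of nonnegative dimension. The parameter that restores the gauge (6.3) is a local function of this change and of $w$, so it too has only components of nonnegative dimension. The only such singlet parameters are the local GL(4) and a term $\theta^+\theta^+\partial^{--}$. Neither changes $\Phi_0$ or the span of the $e_{\alpha\beta}$.

So (8.1) is gauge and duality invariant as a functional of the usual fields, as is $S_0$ [1,14]. Since $\Phi_0$ is arbitrary, $W$ is a duality-invariant scalar. Gauge invariance and O(n) allow only

$$W=c_1R+c_2H^2+c_3F^2.$$

Evaluate this on the metric $dt^2+e^{2\sigma(t)}(dx_1^2+dx_2^2)$ times flat space, for which $R=-4\sigma''-6\sigma'^2$. The following rotations all lie in the connected duality group.

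- A rotation by $\pi$ of the right-handed 1-2 plane sends $\sigma\to-\sigma$. So $c_1=0$, and $W$ vanishes on this metric.
- A rotation by a generic angle in the same plane produces $H^2\ne0$ with $F=0$. So $c_2=0$.
- A rotation into one of the n extra directions produces $F^2\neq0$. So $c_3=0$.

Therefore $S=cS_0$ in this sector, which completes the proof of (C).

The triplets $X$ are auxiliary. They have dimension 1, so they cannot have a kinetic term. For constant $X$, (6.5) gives $\chi\propto\theta^8X^{ij\tilde{\mathcal A}}X_{ij\tilde{\mathcal A}}$, the usual nonzero auxiliary-field term of the vector multiplet [10]. By dimension and symmetry, $P^{-1}$ of this is a multiple of $(\theta^+)^4\partial^{--}$, and the multiple is nonzero because $P^{-1}$ is injective. The action therefore contains $\varphi^2X^2$ with a nonzero coefficient.

## 9. SUMMARY

The duality-covariant constraints in D=6 reduce to

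$$\langle\Pi_{\alpha i},\Pi_{\beta j}\rangle=0,\qquad[\Pi_{\alpha i},\Pi_{\beta j}]=\epsilon_{ij}\Pi_{\alpha\beta}\ \ {\rm mod}\ \mathcal S.$$

Their general solution is an analytic vector with

$$\langle\mathcal V,\mathcal V\rangle=0,\qquad\mathcal V=e^{{\rm ad}\,v}(\bar\partial+f\varpi),\qquad f=0.$$

Analytic vectors split into left- and right-handed parts. The left-handed part of a fluctuation is a single scalar superfield modulo gauge transformations, and $f=0$ determines it. The right-handed part $V^{++}_{\tilde{\mathcal A}}$ is unconstrained. The action and field equations are

$$S=\int\epsilon_{rs}\Phi^r\mathcal V^M\partial_M\Phi^s,\qquad\big(\mathcal V^M\partial_M+\tfrac12\partial_M\mathcal V^M\big)\Phi^r=0,\qquad\epsilon_{rs}\Phi^re_{\tilde{\mathcal A}}\Phi^s=0.$$

Dropping the dependence on one or two coordinates gives off-shell theories in D=5 and in D=4 with N=2, with manifest O(1,1+n) and O(2,2+n). For these theories this is the nonlinear completion proposed in [3].

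The unconstrained parametrization (B) is a formal power series, and we make no claim about its convergence. Like any off-shell hypermultiplet of this type, the dilaton has infinitely many auxiliary fields. The fermionic component terms are determined by (7.1), but we have not written them out. Higher-derivative corrections are not included.

## REFERENCES

[1] W. Siegel, Phys. Rev. D48 (1993) 2826, hep-th/9305073; see also hep-th/9308133.

[2] C. Hull and B. Zwiebach, arXiv:0904.4664; O. Hohm and S.K. Kwak, arXiv:1103.2136, arXiv:1111.7293.

[3] W. Siegel, *Curved extended superspace from Yang-Mills theory à la strings*, hep-th/9510150.

[4] M. Hatsuda, K. Kamimura and W. Siegel, arXiv:1403.3887; M. Cederwall, arXiv:1603.04684; D. Butter, arXiv:2101.10328, arXiv:2209.07296.

[5] M. Poláček and W. Siegel, arXiv:1403.6904.

[6] E. Bergshoeff, E. Sezgin and A. Van Proeyen, Nucl. Phys. B264 (1986) 653; F. Coomans and A. Van Proeyen, arXiv:1101.2403.

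[7] E. Sokatchev, Class. Quant. Grav. 5 (1988) 1459.

[8] W.D. Linch III and G. Tartaglino-Mazzucchelli, arXiv:1204.4195; D. Butter, S.M. Kuzenko, J. Novak and S. Theisen, arXiv:1606.02921.

[9] A.S. Galperin, E.A. Ivanov, V.I. Ogievetsky and E.S. Sokatchev, Class. Quant. Grav. 4 (1987) 1255; *Harmonic Superspace* (Cambridge University Press, 2001).

[10] P.S. Howe, K.S. Stelle and P.C. West, Class. Quant. Grav. 2 (1985) 815; B.M. Zupnik, Sov. J. Nucl. Phys. 44 (1986) 512.

[11] A.A. Rosly and A.S. Schwarz, Commun. Math. Phys. 105 (1986) 645; P.S. Howe and G.G. Hartwell, Class. Quant. Grav. 12 (1995) 1823.

[12] Z.-J. Liu, A. Weinstein and P. Xu, J. Diff. Geom. 45 (1997) 547; H. Bursztyn, G.R. Cavalcanti and M. Gualtieri, Adv. Math. 211 (2007) 726.

[13] S.M. Kuzenko and S. Theisen, hep-th/9907107.

[14] J. Maharana and J.H. Schwarz, Nucl. Phys. B390 (1993) 3.
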